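# Fast Updates for Dynamic Orthogonal Range Counting with Applications to Range Selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a factor of $O(\lg\lg n)$, the update time that planar orthogonal range counting requires on the word RAM when queries take polylogarithmic time. We give two deterministic linear-space data structures for $n$ points with real coordinates. The first has $O(\lg n)$ amortized update time and $O(\lg^2 n)$ query time. The second has $O(\lg^{1+\epsilon} n)$ amortized update time, for any constant $\epsilon>0$, and matches the best known query time, $O((\lg n/\lg\lg n)^2)$. Previously, this query time came with $O((\lg n/\lg\lg n)^2)$ update time (He and Munro, 2014), or with $O(\lg^{3/2+\epsilon}n)$ by dynamizing the fastest static constructions. Both structures rest on a linear-time algorithm for merging wavelet trees. We also prove that, with $\Theta(\lg n)$-bit cells, polylogarithmic query time forces $\Omega(\lg n/\lg\lg n)$ amortized cell probes per insertion, even for unweighted points in an $n\times n$ grid. As applications, we speed up updates for range counting in higher dimensions and for range selection.

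## 1 Introduction

Orthogonal range counting is one of the basic problems of computational geometry and of data structure lower bounds. In its dynamic form, a set of $n$ points in the plane undergoes insertions and deletions, and a query asks how many points lie in an axis-parallel rectangle. Four *dominance queries*, whose ranges are lower-left quadrants, answer one such query. In the related *range selection* problem, a query asks for the $k$-th smallest $x$-coordinate among the points in a horizontal strip. Range median is a special case.

Most research on these problems concerns query time. Update time matters just as much when data arrives more often than it is queried. In one dimension, bit packing makes updates almost quadratically faster than queries [6]. We ask how fast updates can be in the plane.

**Previous Work.** Chazelle [8] gave a linear-space structure with $O(\lg^2 n)$ query and update time. Nekrich [20] lowered the query time to $O((\lg n/\lg\lg n)^2)$, with $O(\lg^{4+\epsilon}n)$ update time. He and Munro [12] then obtained $O((\lg n/\lg\lg n)^2)$ for both operations. The same time bounds are known for dynamic range selection [5, 13].

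For static sets, JaJa et al. [15] achieved $O(\lg n/\lg\lg n)$ query time in linear space, and Chan and Pătraşcu [6] reached these bounds with $O(n\sqrt{\lg n})$ construction time. This construction time was later obtained for wavelet trees [1, 19], and by Gao, He and Nekrich [11] for optimal range reporting and range successor. Applying the logarithmic method [3] to the structure of [6] gives $O(\lg^{3/2+\epsilon}n)$ update time with $O((\lg n/\lg\lg n)^2)$ query time. Even when all operations are known in advance, the algorithm of [6] spends $O(\lg^{4/3}n)$ time per operation. Dynamic range reporting admits sublogarithmic updates [7], but its techniques do not yield counts.

With polylogarithmic updates, $\Omega((\lg n/\lg\lg n)^2)$ query time is necessary in the group model [21], and in the cell probe model for weighted points [17]. Larsen et al. [18] proved a bound of $\tilde\Omega(\lg^{3/2}n)$ for unweighted points, and Ko [16] recently reached $\Omega((\lg n/\lg\lg n)^2)$ for Boolean problems. Bounds of this kind do not exclude very fast updates. For points with $\Theta(\lg n)$-bit weights, the partial sums tradeoff of Pătraşcu and Demaine [22] does exclude them, but its proof draws its entropy from the weights.

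**Our Results.** We obtain the following for dynamic planar range counting. Query times in the upper bounds are worst-case, and update times are amortized.

- An $O(n)$-word structure with $O(\lg n)$ update time and $O(\lg^2 n)$ query time.
- An $O(n)$-word structure with $O(\lg^{1+\epsilon}n)$ update time and $O((\lg n/\lg\lg n)^2)$ query time.
- A lower bound of $\Omega(\lg^2 n/(w\lg t_q))$ on the update time of any structure with $w$-bit cells and query time $t_q$. It holds for randomized structures, without deletions, and even if only the parity of the count is required.

For $w=\Theta(\lg n)$ and polylogarithmic $t_q$, the best possible update time is therefore between $\Omega(\lg n/\lg\lg n)$ and $O(\lg n)$. We do not close this last gap for integer coordinates. For real coordinates, which our structures access only by comparisons, $O(\lg n)$ is optimal, since searching in polylogarithmic time already requires $\Omega(n\lg n)$ comparisons of preprocessing [4].

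We give two applications, neither of which increases the known query time.

- Range counting in any constant dimension $d\ge3$, with $O(\lg^{d-1+\epsilon}n)$ update time and $O((\lg n/\lg\lg n)^d)$ query time.
- Range selection over integer values of $O(\lg n)$ bits in linear space, with $O(\lg^{1+\epsilon}n)$ update time and $O((\lg n/\lg\lg n)^2)$ query time.

**Overview of Our Approach.** It helps to see where the direct approaches stop. The logarithmic method moves each point into a new static structure $\Theta(\lg n)$ times. We can thus afford constant time per point for each rebuilding, whereas the constructions above spend $\sqrt{\lg n}$. One could try to reuse the old structures, but two wavelet trees over different point sets branch at different $x$-coordinates, so their nodes do not correspond. Order-preserving integer labels would align the trees. However, standard labeling schemes change $\Theta(\lg n)$ labels per insertion, and each change is another update.

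We use bit packing, as in the constructions of Gao, He and Nekrich [11], which develop those of [1, 6, 19]. Each node of a wavelet tree is treated as a point set in a narrow grid, so that one table lookup processes many points. A construction from scratch still carries about $\sqrt{\lg n}$ bits per point through each binary level, because those bits steer the point on later levels. During a merge, this information is already present in the old trees. We can therefore use grids of constant width, with $O(1)$ bits per point per level.

To deal with the misaligned nodes, we show that a wavelet tree can produce, in packed form, the bit string of *any* node of *any* other tree over its points. We then push a string recording the interleaving of the two sets down the new tree. Such interleaving strings are familiar from the merging of Burrows–Wheeler transforms [14]. Finally, we convert the merged tree to a high fanout to speed up queries.

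The lower bound uses the information transfer method of [22], with a time tree whose degree exceeds the query time. The new ingredient is Lemma 8: a mostly correct table of dominance parities for $m$ unweighted points still contains $\Omega(m\lg m)$ bits of information.

## 2 Preliminaries

**Notation.** We write $[n]=\{0,\dots,n-1\}$. Coordinates occupy $O(1)$ words and can be compared in constant time. When ranking points, we break ties by serial numbers.

In the lemmas of Sections 2 to 4, $n$ is a sufficiently large upper bound on the number of points, and a word has at least $\lg n$ bits. Individual components have size $m\le n$. The parameter $b$ is a power of two with $2\le b\le\lg^{1/4}n$. All strings are *packed*, with $\Theta(\lg n)$ bits per word. Lookup tables depend only on $n$ and $b$, take $o(n)$ time and space to build, and are shared by all components.

**Shuffles.** Let $A_0,\dots,A_{r-1}$ be disjoint, possibly empty, point sets. Their *shuffle* $\langle A_0,\dots,A_{r-1}\rangle$ is the string obtained by listing their union in increasing $y$-order and writing $i$ for each point of $A_i$. It describes a point set in a grid of width $r$.

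**Lemma 1.** *Let $r$ be a power of two with $2\le r\le\lg n$. On strings of length at most $m$, each of the following operations takes $O(1+m\lg r/\lg n)$ time.*

*(a) Refinement. Let $A_0,\dots,A_{r-1}$ partition $A$, and let $B_0,\dots,B_{r-1}$ partition $B$. Given $\langle A,B\rangle$, $\langle A_0,\dots,A_{r-1}\rangle$ and $\langle B_0,\dots,B_{r-1}\rangle$, compute $\langle A_0,\dots,A_{r-1},B_0,\dots,B_{r-1}\rangle$.*

*(b) Projection. Given a string over $[r]$ and a partial map on $[r]$ from a fixed family of $\lg^{O(1)}n$ maps, replace every symbol by its image and delete the symbols that have none.*

*Proof.* Let $t=\lfloor\lg n/(6\lg r)\rfloor$. For (a), keep a cursor in each input string. The next $t$ output symbols are determined by the next $t$ symbols of the three inputs, which occupy at most $\frac12\lg n$ bits. One table lookup returns these output symbols and the distances by which the cursors advance. For (b), one lookup returns the image of $t$ symbols and its length. Shifts append each piece to the output. In both cases the tables have $\sqrt n\lg^{O(1)}n$ entries. ∎

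For $r\le8$ we allow all maps in (b), so we may unite or discard the classes of a shuffle in any way.

**Wavelet Trees.** Let $P$ be a set of $m$ points, and let $P[i,j)$ be the subset whose $x$-ranks lie in $[i,j)$. Ranks start at $0$. The *blocks* of height $h$ are the sets $P_{h,a}=P[a2^h,(a+1)2^h)$.

The *wavelet tree* of $P$ stores $\langle P_{h-1,2a},P_{h-1,2a+1}\rangle$ for every nonempty block $P_{h,a}$ with $1\le h\le\lceil\lg m\rceil$. We also regard the lists of $P$ sorted by $x$ and by $y$ as part of the tree. There are $O(m)$ nonempty blocks and $m$ bits per height, so the tree occupies $O(m)$ words.

**Counting in Strings.** For a string $S$ over $[b]$ and $0\le c\le b$, let $\mathtt{count}_c(S,j)$ be the number of symbols smaller than $c$ among the first $j$ symbols of $S$. The next lemma is standard (see [1]). We include a proof because Section 6 uses the layout.

**Lemma 2.** *For a string $S$ of length $m$ over $[b]$, a structure supporting $\mathtt{count}$ in $O(1)$ time can be built in $O(1+m\lg b/\lg n)$ time and words.*

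*Proof.* Cut $S$ into chunks of $\lfloor\lg n/(2\lg b)\rfloor$ symbols, and group these into superchunks of $\lceil\lg n\rceil^2$ chunks. A *vector* is a word with $b+1$ fields of $f=\lfloor\lg n/(2b)\rfloor$ bits. A field is wide enough for any count within a superchunk. A table maps each string no longer than a chunk to the vector of its $b+1$ counts.

At each chunk boundary, we store the vector of counts relative to the start of the superchunk. It is obtained from the preceding vector by one lookup and one addition. At the start of each superchunk except the first, we store the $b+1$ absolute counts. A query adds an absolute count, a relative count, and a table entry for the partial chunk. ∎

## 3 Fast Merging of Wavelet Trees

We first show how a wavelet tree yields the shuffle of any two adjacent $x$-intervals, whether or not they are blocks. We then use this to merge two trees.

**Lemma 3.** *The wavelet tree of a set $P$ of $m$ points can be preprocessed in $O(m)$ time so that, for any $0\le i\le j\le k\le m$, the shuffle $\langle P[i,j),P[j,k)\rangle$ can be computed in $O(\lg(k-i+2)+(k-i)/\lg n)$ time.*

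*Proof.* We precompute the *neighbor shuffle* $\langle P_{h,a},P_{h,a+1}\rangle$ of every nonempty block $P_{h,a}$, in order of decreasing height. At height $\lceil\lg m\rceil$ it is a string of zeros. At a lower height with $a$ even, it is already stored in the tree.

If $a=2a'+1$, we take the neighbor shuffle $\langle P_{h+1,a'},P_{h+1,a'+1}\rangle$ and refine it by the strings stored for these two blocks. This gives
$$\langle P_{h,a-1},P_{h,a},P_{h,a+1},P_{h,a+2}\rangle,$$
from which we keep the middle two classes. Each block of height $h$ costs $O(1+2^h/\lg n)$ time, for a total of $O(m+m\lg m/\lg n)=O(m)$.

Now consider a query with $k>i$; if $k=i$, the answer is empty. Let $h=\lceil\lg(k-i)\rceil$ and $a=\lfloor i/2^h\rfloor$. Then $P[i,k)\subseteq P_{h,a}\cup P_{h,a+1}$. For a set $D\subseteq P$, define
$$\sigma(D)=\langle D\cap P[0,i),\ D\cap P[i,j),\ D\cap P[j,k),\ D\cap P[k,m)\rangle .$$

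We compute $\sigma(P_{h,a})$ and $\sigma(P_{h,a+1})$ recursively. If a block $D$ lies within one of the four classes, then $\sigma(D)$ is a constant string, which we write down directly. Otherwise, we compute $\sigma$ for the two halves of $D$, refine the string stored for $D$ by the results, and unite corresponding classes.

At each height, at most three blocks are cut by $i$, $j$ or $k$, so the recursion visits at most six blocks. It therefore takes time
$$\sum_{g=0}^{h}O(1+2^g/\lg n)=O(1+h+2^h/\lg n).$$
One more step of the same kind, using the neighbor shuffle of $P_{h,a}$, gives $\sigma(P_{h,a}\cup P_{h,a+1})$. Its middle two classes form the answer. Since $2^h<2(k-i)$, the time bound follows. ∎

**Lemma 4.** *Given the wavelet trees of disjoint sets $A$ and $B$ with $m$ points in total, the wavelet tree of $P=A\cup B$ can be built in $O(m)$ time.*

*Proof.* Merging the $y$-sorted lists gives $\langle A,B\rangle$. Merging the $x$-sorted lists gives the numbers $\alpha(i)=|A\cap P[0,i)|$ for all $i$. We then have
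$$A\cap P[i,j)=A[\alpha(i),\alpha(j)),\qquad B\cap P[i,j)=B[i-\alpha(i),\,j-\alpha(j)).$$
We preprocess both trees by Lemma 3.

Next we visit the nonempty blocks of $P$ from the top down, maintaining the invariant that $\langle A\cap D,B\cap D\rangle$ is available on arrival at a block $D$. At the root this string is $\langle A,B\rangle$.

Let $D$ have height $h\ge1$ and halves $D_0$ and $D_1$. By the identities above, $A\cap D_0$ and $A\cap D_1$ are adjacent rank intervals of $A$, and the same holds for $B$. Two applications of Lemma 3 thus give $\langle A\cap D_0,A\cap D_1\rangle$ and $\langle B\cap D_0,B\cap D_1\rangle$. Refinement gives
$$\langle A\cap D_0,\ A\cap D_1,\ B\cap D_0,\ B\cap D_1\rangle .$$
One projection of this string is $\langle D_0,D_1\rangle$, which we store for $D$. Two further projections are $\langle A\cap D_0,B\cap D_0\rangle$ and $\langle A\cap D_1,B\cap D_1\rangle$, which restore the invariant at the halves.

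The block $D$ costs $O(h+2^h/\lg n)$ time, and there are $O(m/2^h)$ nonempty blocks of height $h$. The total is
$$\sum_{h=1}^{\lceil\lg m\rceil}O\!\left(\frac{mh}{2^h}+\frac{m}{\lg n}\right)=O(m).\qquad\blacksquare$$

## 4 Orthogonal Range Counting with Fast Updates

We proceed in three steps: a static structure with fanout $b$, a structure for insertions, and finally the fully dynamic structure.

**Lemma 5.** *Given the wavelet tree of a set $P$ of $m$ points, an $O(m)$-word structure can be built in $O(m\lg b)$ time that, given $0\le i,j\le m$, counts the points with $x$-rank below $i$ and $y$-rank below $j$ in $O(\log_b n)$ time.*

*Proof.* Let $\gamma=\lg b$. We extend the tree upward until its height is a positive multiple of $\gamma$. Each added block equals $P$ and stores a string of zeros. For every nonempty block $D$ whose height $h$ is a positive multiple of $\gamma$, we store the shuffle $S(D)$ of its $b$ sub-blocks of height $h-\gamma$, together with the structure of Lemma 2.

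These strings are built in $\gamma$ rounds. Round $g$ computes, for every block of height $h-\gamma+g$, the shuffle of its $2^g$ sub-blocks of height $h-\gamma$. For $g=1$ this string is in the wavelet tree. For $g>1$ it is one refinement of the block's bit string by the results for its halves.

Each of the $O(\lg n)$ heights costs $O(m\gamma/\lg n)$ time, plus $O(1)$ per block, so the construction takes $O(m\gamma)$ time. We retain $O(\log_b n)$ heights, each using $O(m\gamma/\lg n)$ words plus $O(1)$ per block. The space is thus $O(m)$.

If $i=m$, the answer is $j$. Otherwise, we descend through the retained blocks that contain $x$-rank $i$, maintaining $j$ as the number of points of the current block below the query's upper boundary. Suppose that rank $i$ is in sub-block $c$ of the current block $D$. We add $\mathtt{count}_c(S(D),j)$ to the answer, replace $j$ by $\mathtt{count}_{c+1}(S(D),j)-\mathtt{count}_c(S(D),j)$, and enter that sub-block. Each step takes constant time. ∎

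The next lemma applies the logarithmic method [3]. To locate a query in all components, we use fractional cascading [9] in the manner of [2].

**Lemma 6.** *There is an $O(n)$-word structure that supports up to $n$ insertions in $O(b\lg n)$ amortized time each, and range counting in $O(\log_b^2 n)$ time.*

*Proof.* Let $L=\lfloor\log_b n\rfloor$. After $t=\sum_{i=0}^{L}d_ib^i$ insertions, with digits $d_i\in[b]$, the points are partitioned into sets $P_0,\dots,P_L$ with $|P_i|=d_ib^i$. Each nonempty set has a wavelet tree and the structure of Lemma 5.

For each axis we also keep sorted arrays $C_0,\dots,C_L$. The array $C_i$ contains the coordinates of $P_i$ and every $2b$-th entry of $C_{i+1}$, where $C_{L+1}$ is empty. Each position of $C_i$ records how many entries of either kind occur up to it. Downward induction gives $|C_i|\le2b^{i+1}$. Moreover, $\sum_i|C_i|\le t+\frac1{2b}\sum_i|C_i|$, so the arrays have at most $2t$ entries in total. The space is therefore $O(n)$.

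Consider the $t$-th insertion, and let $b^i$ be the largest power of $b$ dividing $t$. Using Lemma 4, we merge the new point with $P_0,P_1,\dots,P_i$ in this order. The result becomes $P_i$, and the lower sets become empty. The merges take $\sum_{j\le i}O(b^{j+1})=O(b^{i+1})$ time. We then apply Lemma 5 to $P_i$ and rebuild $C_i,\dots,C_0$, in $O(b^{i+1}\lg b)$ time. At most $t/b^i$ of the first $t$ insertions have index $i$. The amortized cost is thus $O((L+1)\,b\lg b)=O(b\lg n)$.

To locate a query coordinate, we first search $C_0$. Suppose that $s$ of the entries preceding the coordinate in $C_i$ came from $C_{i+1}$. Then the number of entries preceding it in $C_{i+1}$ lies in $[2bs,\,2b(s+1))$, and binary search finds this number in $O(\lg b)$ time. We thus obtain the ranks of the query coordinates in all the sets in $O(\lg n)$ time. Four queries of Lemma 5 in each set then give the answer in $O(\log_b^2 n)$ time, which dominates $O(\lg n)$. ∎

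We can now state our main upper bound, in which $n$ is the current number of points.

**Theorem 7.** *A set of $n$ points with real coordinates can be maintained deterministically in $O(n)$ words, under insertions and deletions, with either of the following bounds:*

*(a) $O(\lg n)$ amortized update time and $O(\lg^2n)$ range counting time;*

*(b) $O(\lg^{1+\epsilon}n)$ amortized update time and $O((\lg n/\lg\lg n)^2)$ range counting time, for any constant $\epsilon>0$.*

*Proof.* We use two copies of Lemma 6. Inserted points go into the first, deleted points go into the second, and a query subtracts the two counts. A balanced search tree holds the current set at a cost of $O(\lg n)$ per update.

We divide the updates into phases. A phase that starts with $n_0$ points lasts for $\lceil n_0/2\rceil$ updates, so the size remains $\Theta(n_0)$. At its start we build the tables for capacity $2n_0$, create two empty copies, and insert the current points into the first. This adds $O(b\lg n)$ amortized time per update. Sets below a fixed constant size are handled by brute force.

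Choosing $b=2$ gives (a). For (b), assume that $\epsilon\le1/4$, and let $b$ be the largest power of two not exceeding $\max\{2,\lg^\epsilon n_0\}$. ∎

## 5 A Lower Bound on Update Time

We work in the cell probe model, with cells and addresses of $w\ge\lg n$ bits. Only memory accesses are charged, and all state kept between operations resides in memory. Let $n$ be a power of two. For $0\le x,y\le n$, the query $(x,y)$ asks for the parity of the number of points in $[0,x)\times[0,y)$.

**The Input Distribution.** At time $t\in[n]$ we insert $(\mathrm{rev}(t),y_t)$. Here $\mathrm{rev}$ reverses the $\lg n$ bits of $t$, and the $y_t$ are independent and uniform in $[n]$.

A *batch* of size $m=2^r$ consists of the insertions at times $[am,(a+1)m)$ for some $a$. The last $r$ bits of these times take all possible values. Hence, if we cut the grid into $m$ columns of equal width, a batch has exactly one point in each column.

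For $k\in[r]$, cut the grid into $2^k$ equal horizontal strips and $m/2^k$ equal vertical slabs. We call the resulting $m$ rectangles the *$k$-tiles*. A tile $[x_1,x_2)\times[y_1,y_2)$ has two *test queries*, $(x_1,y')$ and $(x_2,y')$, where $y'=(y_1+y_2)/2$. The distribution $\mathcal Q_m$ chooses $k$, then a $k$-tile, and then one of its test queries, all uniformly. It depends only on the size of the batch.

Below, $\mathrm H$ denotes entropy, $\mathrm I$ denotes mutual information, and $h_2$ is the binary entropy function.

**Lemma 8.** *Fix a batch of size $m\ge2$, and let $F(q)$ be the answer to the query $q$ on the points of this batch alone. Let $E$ be a random variable independent of the batch, and let $M$ be any discrete random variable. Suppose that $(M,E)$ determines a function $G$ with $\Pr[G(q)\ne F(q)]\le1/50$, where $q$ is drawn independently from $\mathcal Q_m$. Then $\mathrm H(M)\ge\frac13m\lg m$.*

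*Proof.* Let $r=\lg m$. Let $Y_{<k}$ consist of the $k$ leading bits of each $y$-coordinate in the batch, and let $Y_k$ consist of the next bit of each. Then $Y_{<k}$ determines the $k$-tile of every point.

For a $k$-tile $\tau$, let $Z_\tau$ be the parity of the number of batch points in its lower half. It is a function of $(Y_{<k},Y_k)$. Given $Y_{<k}$ and $E$, the bits $Z_\tau$ of the different $k$-tiles are independent, and $Z_\tau$ is uniform whenever $\tau$ is nonempty. A slab contains $2^k$ batch points, so a tile is nonempty with probability $1-(1-2^{-k})^{2^k}>0.63$. Writing $Z^k$ for the list of all $m$ bits, we obtain
$$\mathrm H(Z^k\mid Y_{<k},E)\ge0.63\,m .$$

For $\tau=[x_1,x_2)\times[y_1,y_2)$ we have
$$Z_\tau=F(x_1,y')\oplus F(x_2,y')\oplus F(x_1,y_1)\oplus F(x_2,y_1).$$
The last two terms are determined by $Y_{<k}$, because $y_1$ is a strip boundary. Replacing $F$ by $G$ in the first two terms gives a guess for $Z_\tau$ from $(M,E,Y_{<k})$.

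Let $p_\tau$ be the probability that this guess is wrong. By the union bound, the average of $p_\tau$ over all $mr$ tiles is at most $1/25$. Fano's inequality gives $\mathrm H(Z_\tau\mid M,E,Y_{<k})\le h_2(p_\tau)$. The chain rule and the concavity of $h_2$ now yield
$$
\begin{aligned}
\mathrm H(M)&\ge\sum_{k<r}\mathrm I(M;Y_k\mid Y_{<k},E)\ \ge\ \sum_{k<r}\mathrm I(M;Z^k\mid Y_{<k},E)\\
&\ge 0.63\,mr-\sum_\tau h_2(p_\tau)\ \ge\ mr\,\bigl(0.63-h_2(1/25)\bigr).
\end{aligned}
$$
The lemma follows because $h_2(1/25)<0.25$. ∎

**Theorem 9.** *Consider a Las Vegas data structure that supports insertions in an $n\times n$ grid and answers each dominance parity query with at most $t_q$ expected probes, where $2\le t_q\le n^{1/3}$. Then some sequence of $n$ insertions takes*
$$\Omega\!\left(\frac{n\lg^2n}{w\lg t_q}\right)$$
*probes in expectation.*

*Proof.* We use the distribution above. Let $\beta$ be the smallest power of two that is at least $100t_q$. For each $j\ge1$ with $\beta^{j+1}\le n$, we divide the insertions into batches of size $m=\beta^j$. Each batch of size $\beta m$ is a *group* of $\beta$ such batches.

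For a batch $J$ in a group $\Gamma$, let $T_J$ be the set of cells that an insertion of $\Gamma$ after $J$ reads at a moment when the cell was last written during $J$. A read contributes to at most one set $T_J$, over all values of $j$. Indeed, the read and the preceding write must lie in different batches of the same group, and this determines both $j$ and $J$. Thus $\sum_J|T_J|$ is at most the number of probes made by the insertions.

Fix $\Gamma$, and imagine running one query $q$ from $\mathcal Q_m$ immediately after it. Say that $q$ *touches* $J$ if it probes a cell whose last write before the query occurred during $J$. The expected number of touched batches is at most $t_q$. Hence at least half of the batches of $\Gamma$ are touched with probability at most $2t_q/\beta\le1/50$. Fix such a batch $J$.

Let $E$ consist of all points outside $J$ and all random bits of the data structure. Let $M$ list the addresses in $T_J$ together with their contents at the end of $J$. From $(M,E)$ we simulate the data structure as follows. We run the insertions before $J$, skip $J$, write the contents listed in $M$, and run the remaining insertions of $\Gamma$.

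By induction, every read in this simulation returns its true value. A cell last written before $J$, or never written, has not been altered. A cell last written during $J$ belongs to $T_J$. A cell last written after $J$ was written correctly by the simulation. For the same reasons, the final memory is correct except possibly in cells last written during $J$.

Define $G(q)$ by running $q$ on the simulated memory and subtracting, modulo 2, the contribution of the points inserted outside $J$. If that run does not halt, set $G(q)=0$. Whenever $q$ does not touch $J$, the run agrees with the real one, so $G(q)=F(q)$. Lemma 8 therefore gives $\mathrm H(M)\ge\frac13m\lg m$.

On the other hand, $M$ has a prefix-free encoding of $(2w+1)|T_J|+1$ bits. It follows that $\mathbb E|T_J|=\Omega(m\lg m/w)$.

For each $j$, this bound applies to at least $n/(2m)$ batches, which together contribute $\Omega(nj\lg\beta/w)$ probes. For large $n$ we have $\beta\le\sqrt n$, so $j$ ranges from $1$ to $\lfloor\log_\beta n\rfloor-1=\Omega(\log_\beta n)$. Summing over $j$ gives $\Omega(n\lg^2n/(w\lg\beta))$ expected probes, and $\lg\beta=O(\lg t_q)$. Some sequence in the support of the distribution attains this expectation. ∎

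For $w=\Theta(\lg n)$ and polylogarithmic $t_q$, the bound is $\Omega(\lg n/\lg\lg n)$ per insertion. No cell probe argument can improve it for all polylogarithmic $t_q$. To see this, keep fewer than $\beta=\lceil\lg n\rceil$ static linear-space structures of each size $\beta^i$, and combine $\beta$ equal-sized structures whenever they accumulate. Since computation is free, this costs $O(\lg n/\lg\lg n)$ amortized probes per insertion, and queries remain polylogarithmic.

## 6 Applications

In this section, $b=\Theta(\lg^\delta n)$ for a sufficiently small constant $\delta>0$ that depends on $\epsilon$ and on the dimension.

**Range counting in higher dimensions.** The nodes of a range tree are unions of their children, so Lemma 4 also speeds up the construction of range trees.

**Theorem 10.** *For any constants $d\ge3$ and $\epsilon>0$, a set of $n$ points in $\mathbb R^d$ can be maintained in $O(n\lg^{d-2+\epsilon}n)$ words, with $O(\lg^{d-1+\epsilon}n)$ amortized update time and $O((\lg n/\lg\lg n)^d)$ range counting time.*

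*Proof.* We first give a static structure for dominance counting on $m\le n$ points, with construction time $O(m(b\lg n)^{d-2})$ and query time $O(\log_b^{d-1}n)$.

For $d=3$, build a balanced tree of fanout $b$ on the third coordinate. For every node and every $c$, store the structure of Lemma 5 for the union of the first $c$ children. Working upward, we obtain the wavelet tree of each union from the preceding one by a single merge. A level of the tree costs $O(mb\lg b)$ time, so the total is $O(mb\lg n)$.

Each node also lists the child index of each of its points, once in $x$-order and once in $y$-order, with the structure of Lemma 2. A query finds its ranks at the root by binary search and then follows one path. At each node, $O(1)$ $\mathtt{count}$ operations translate its ranks into the relevant union and into the next child. The query makes one planar query per level, for $O(\log_b^2n)$ time in total.

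For $d>3$, use the same tree on the last coordinate, and build a $(d-1)$-dimensional structure for every union from scratch. This multiplies the construction time by $O(b\log_bn)$ and the query time by $O(\log_bn)$.

Finally, apply the schemes of Lemma 6 and Theorem 7, building each new set $P_i$ from scratch and omitting the arrays $C_i$. The update time is $O((b\lg n)^{d-1})$, and the query time is $O(\log_b^dn)$. ∎

**Range selection.** A selection query must descend in all the sets $P_i$ at once. We therefore assume integer $x$-coordinates, which provide a common tree, and represent each set by a wavelet matrix [10]. To choose a child quickly, we adapt the approximate counters of Brodal et al. [5].

**Theorem 11.** *After $o(n)$ initialization time, a set of at most $n$ points with $x$-coordinates in $[n^{O(1)}]$ and real $y$-coordinates can be maintained in $O(n)$ words, with $O(\lg^{1+\epsilon}n)$ amortized update time and $O((\lg n/\lg\lg n)^2)$ range selection time.*

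*Proof.* Write each $x$-coordinate with $h=O(\log_bn)$ digits in base $b$, numbered from the most significant. Order $0$ is the $y$-order. Order $\ell+1$ results from stably sorting order $\ell$ by digit $\ell$. For each set we store the strings $S_0,\dots,S_{h-1}$, where $S_\ell$ lists digit $\ell$ of the points in order $\ell$, together with the structures of Lemma 2. A set of $m$ points takes $O(m+h)$ words.

To merge sets $A$ and $B$, suppose that we know their shuffle with respect to order $\ell$. For $\ell=0$ it comes from the $y$-sorted lists. Refining it by the two strings $S_\ell$ gives a string of pairs (set, digit), whose digits form the new $S_\ell$. We sort the pairs stably by digit in $\lg b$ radix passes, each consisting of two projections and a concatenation. The set components then form the shuffle for order $\ell+1$. The whole merge takes $O(\lg n+m\lg b)$ time.

We organize the sets as in Lemma 6 and Theorem 7, with phases of $n$ updates. An insertion performs $O(1)$ merges on average, so the amortized update time is $O(b\lg n)$. There are $R=O(\log_bn)$ sets. Those holding deleted points are counted with a negative sign.

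A query determines the digits of its answer one at a time. In each set, the points that lie in the query strip and agree with the $\ell$ digits found so far occupy an interval $[j_1,j_2)$ of $S_\ell$. The initial intervals come from the arrays $C_i$. Let $K_c$ be the signed sum, over all sets, of
$$\mathtt{count}_c(S_\ell,j_2)-\mathtt{count}_c(S_\ell,j_1).$$
Deleted points cancel, so $0=K_0\le\dots\le K_b=K\le n$. Any one $K_c$ can be evaluated in $O(R)$ time.

The next digit is the $c$ with $K_c<k\le K_{c+1}$. Once it is found, we subtract $K_c$ from $k$ and map each endpoint $j$ to
$$\mathtt{count}_c(S_\ell,|S_\ell|)+\mathtt{count}_{c+1}(S_\ell,j)-\mathtt{count}_c(S_\ell,j).$$
It remains to find $c$ in $O(R)$ time on average over the levels.

Let $\lambda=f-3$, where $f$ is the field width in Lemma 2. For each superchunk with stored absolute counts, and each $e\le\lg n$, we add a vector holding these counts divided by $2^e$, rounded down and reduced modulo $2^{\lambda+2}$. This takes $O(b\lg n)$ time per superchunk, which is within the bounds of that lemma. The relative counts, including the partial chunk, can be divided by $2^e$ with a shift and a mask. In constant time we thus obtain, modulo $2^{\lambda+2}$, integer approximations of all the values $\mathtt{count}_c(S_\ell,j)/2^e$. Each is an underestimate by less than $2$, and each is exact if $e=0$.

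Choose the least $e\ge0$ with $K<2^{e+\lambda}$. As $K$ never increases, maintaining $e$ takes $O(\lg n)$ time per query. We add the vectors of all sets with the appropriate signs, using the spare bit of each field for modular arithmetic. The resulting residues represent integers in $[-2R,\,2^\lambda+2R]$, and they determine these integers because $4R<2^\lambda$. In $O(R+b)$ time we therefore obtain values $\tilde K_c$ with
$$|\tilde K_c-K_c|\le\Delta,\qquad\text{where }\Delta=2R\cdot2^e .$$
If $e=0$, these values are exact and give the digit.

Otherwise, call $c$ a *candidate* if
$$\tilde K_c-\Delta<k\le\tilde K_{c+1}+\Delta\qquad\text{and}\qquad\tilde K_{c+1}-\tilde K_c\ge3\Delta .$$
The intervals $(K_c,K_{c+1}]$ of the candidates are disjoint, have length at least $\Delta$, and meet $[k-2\Delta,k+2\Delta]$. Hence there are $O(1)$ candidates, and we test each exactly. If none is correct, we evaluate every $K_c$ in $O(bR)$ time.

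In that last case the correct digit satisfies $K_{c+1}-K_c<5\Delta$, since otherwise it would be a candidate. The minimality of $e$ gives $K\ge2^{e+\lambda-1}$. The next value of $K$ is therefore below $20RK/2^\lambda\le K/2^{\lambda/2}$. This can happen only $O(\lg n/\lambda)=O(b)$ times in a query. The total query time is $O(\lg n+h(R+b)+b^2R)=O(\log_b^2n)$. ∎

A dominance count can be found by binary search on $k$, using $O(\lg n)$ selection queries. Theorem 9 thus shows that range selection with $\Theta(\lg n)$-bit cells and polylogarithmic query time also needs $\Omega(\lg n/\lg\lg n)$ time per insertion.
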